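\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Lt}{\otimes^{L}_{\cD}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
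\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compactly supported solutions: sharp conditions]{Necessary and sufficient conditions for compactly supported solutions of underdetermined elliptic PDE, with gluing applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a linear differential operator with surjective symbol. We ask when each smooth compactly supported source orthogonal to $\ker P^*$ is the image of a smooth compactly supported section. For analytic coefficients we give an algebraic condition under which this holds on every relatively compact open set, even if $\ker P^*$ is infinite dimensional. The condition is necessary for constant coefficients, where it says that the potential of $P$ has constant complex rank outside a finite set. It is also necessary when the complex characteristic set has codimension at least two, where it says that $\ker P^*$ is locally finite dimensional. For smooth coefficients, one of the two hypotheses in Delay's theorem can be removed and the other cannot.
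\end{abstract}

\maketitle

\noindent{\bf Keywords:} Underdetermined elliptic PDE, compactly supported solutions, gluing, $\cD$-modules.

\noindent{\bf MSC 2020:} 35N05, 35N10, 35E20, 32C38, 58J10.

\tableofcontents

\section{Introduction}

An underdetermined elliptic equation $PU=f$ has many solutions, and gluing constructions need one that vanishes outside a prescribed region. Integration by parts gives an obstruction. This paper is about whether it is the only one.

Throughout, $M$ is a connected Riemannian manifold of dimension $n$, and $P$ is an operator of order $m\geq1$ with smooth coefficients from sections of $E$ to sections of $F$. The bundles are Hermitian; real operators are complexified. We always assume that the principal symbol $\sigma_P(x,\xi)$ is surjective for real $\xi\neq0$. The letter $\Omega$ denotes a relatively compact open set, and $\cK(\Omega)$ is the space of all solutions of $P^*v=0$ on $\Omega$. They are smooth, by ellipticity.

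\begin{definition}
The Compact Solvability property (CS) holds on $\Omega$ if every $f\in C_c^\infty(\Omega)$ orthogonal to $\cK(\Omega)$ equals $PU$ for some $U\in C^\infty_c(\Omega)$. The weak property (WCS) asks only for $U\in C^\infty(M)$ with $\supp U\subset\overline\Omega$.
\end{definition}

Delay \cite[Theorem 1.3]{De} proved (WCS) for smooth $\partial\Omega$ under two hypotheses. The first, (API), is a weighted Poincar\'e inequality for $P^*$ near $\partial\Omega$. The second, (KRC), is the inclusion $\cK(\Omega)\subset C^{m-1}(\overline\Omega)$. Isett, Mao, Oh and Tao \cite{IMOT} constructed solution operators of Bogovskii type under a condition of recovery on curves. They verified it when $P$ is \emph{complex elliptic}, that is, when $\sigma_P(x,\zeta)$ is surjective for all complex $\zeta\neq0$. In both works the hypotheses force $\cK(\Omega)$ to be finite dimensional. For constant coefficients and \emph{convex} $\Omega$ no hypothesis is needed \cite{Eh,Ma2,Pa}.

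We begin with constant coefficients on arbitrary open sets. Write $P=P(\partial)$. A \emph{potential} of $P$ is a polynomial matrix $B$ whose columns generate the module of polynomial vectors $b$ with $P(\zeta)b(\zeta)=0$. We allow $B=0$.

\begin{definition}
The Constant Rank condition (CR) holds if $B(\zeta)$ has the same rank at all but finitely many $\zeta\in\C^n$.
\end{definition}

\begin{theorem}\label{const}
If $P$ has constant coefficients on $\R^n$, the following are equivalent:
\begin{enumerate}
\item[(i)] (CS) holds on every $\Omega$;
\item[(ii)] (WCS) holds on every $\Omega$ with smooth boundary;
\item[(iii)] (CR) holds.
\end{enumerate}
\end{theorem}

Now let $M$, the bundles, the metrics and $P$ be real analytic. Let $\cD$ be the sheaf of analytic differential operators, and let $\cM$ be the $\cD$-module of the system $P^*v=0$ (see section \ref{secmod}).

\begin{definition}
The Finite Kernel condition (FK) holds if $\cK(O)$ is finite dimensional for every connected open $O$. The Holonomy Condition (HC) holds if $\cM$ has a coherent submodule $\cT$, each germ of which is killed by a nonzero analytic function, such that $\sExt^j_\cD(\cM/\cT,\cD)$ is holonomic for all $j\geq2$.
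\end{definition}

\begin{theorem}\label{suff}
If $P$ is analytic and satisfies (HC), then (CS) holds on every $\Omega$. Each of the following implies (HC): the condition (FK); the condition (CR); the inequality $n\leq2$.
\end{theorem}

Nothing is assumed about $\partial\Omega$, and $\cK(\Omega)$ may be infinite dimensional. The next statement is a converse. Its hypothesis holds for a generic symbol when $n\geq2$ and $E$ has larger rank than $F$.

\begin{theorem}\label{anal}
Let $P$ be analytic. Assume that for one point $x$ the set of complex $\zeta$ where $\sigma_P(x,\zeta)$ is not surjective has codimension at least two in $\C^n$. Then (i) and (ii) of Theorem \ref{const}, (FK) and (HC) are all equivalent.
\end{theorem}

For smooth coefficients we obtain the following.

\begin{theorem}\label{smooth}
\begin{enumerate}
\item[(a)] If $\partial\Omega$ is smooth, (API) alone implies (WCS).
\item[(b)] (CS) holds on $\Omega$ if each point of $\partial\Omega$ has a neighbourhood where $P$ is either complex elliptic, or analytic with (FK).
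\item[(c)] Let $P_0$ be homogeneous with constant coefficients, with symbol surjective and not injective, and let $\Omega\subset\R^n$ be nonempty and connected. Then (WCS) holds on $\Omega$ for all $P$ with principal part $P_0$ if and only if $P_0$ is complex elliptic. If it is not, (WCS) fails for a zero order perturbation of $P_0$ with $\cK(\Omega)=\{0\}$.
\end{enumerate}
\end{theorem}

Part (a) is a short observation on Delay's proof. Part (c) shows that (API) cannot be dropped, and that complex ellipticity is the best possible condition on a constant principal symbol.

Here is the scheme of the proofs. By duality, (CS) is a closed range property of $P^*$. The cohomology of $P^*$ splits into a part behaving like a determined elliptic equation, which vanishes, and a part coming from the higher Ext modules, which is finite dimensional on good sets under (HC). For the converses we exhibit bad domains. They surround a body with a reentrant corner in Theorem \ref{const}, and consist of a shell with a finger pointing inwards in Theorem \ref{anal}.

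Several ideas come from earlier work. The use of Ext modules on nonconvex sets goes back to Malgrange and Palamodov \cite{Ma2,Pa}, and finiteness theorems for analytic systems to Kawai \cite{Kaw} and Kashiwara \cite{K2}. The model for our negative results is the non-Hausdorff cohomology of $\bar\partial$ \cite{Se,Tr}. Constant complex rank is studied for other purposes in \cite{AS,Sc}; here it is imposed on the potential and not on $P$.

The gluing theorem of \cite{De} extends to all the operators above (section \ref{secglue}). As an illustration of Theorem \ref{const}, we have the

\begin{corollary}\label{rot}
Every operator on tensor fields of $\R^n$ which has surjective symbol and commutes with translations and rotations satisfies (CS) on every $\Omega$.
\end{corollary}

This includes $P(\alpha,\beta)=d^*\alpha+d\beta$, for which both (API) and (KRC) fail \cite[Remark 9.4]{De}.

The picture is not complete. For variable analytic coefficients we prove no converse when the complex characteristic set contains a hypersurface at every point. Our results are also qualitative, and do not give the sharp Sobolev bounds of \cite{IMOT}.

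\section{Elliptic modules}\label{secmod}

In sections \ref{secmod} to \ref{secreg} everything is analytic. Let $X$ be a small connected complexification of $M$, and let $\cA$ be the sheaf of complex valued analytic functions on $M$. The module $\cM$ is the sheaf of analytic operators from $F$ to scalars, modulo those of the form $CP^*$. Thus $\sHom_\cD(\cM,C^\infty)=\cK$.

A coherent module $\cN$ has a characteristic variety $\Char\cN\subset T^*X$, which contains those of its subquotients. It is \emph{holonomic} if $\dim\Char\cN\leq n$, and \emph{elliptic} if $\Char\cN$ contains no nonzero real covector. Since $\Char\cM$ lies in the set where $\sigma_{P^*}$ is not injective, $\cM$ is elliptic. We use four classical results.

\begin{enumerate}
\item[(D1)] The right module $\sExt^j_\cD(\cN,\cD)$ is coherent. Its characteristic variety lies in $\Char\cN$ and has codimension at least $j$. It vanishes for $j>n$ and for $j<\operatorname{codim}\Char\cN$ \cite{K1,K4}.
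\item[(D2)] If $\cN$ is a bounded complex of right modules with holonomic cohomology, then $\cN\Lt\cA$ is $\R$-constructible \cite{K2}. Hence its cohomology on a relatively compact subanalytic open set is finite dimensional \cite[\S8.4]{KS}.
\item[(D3)] Let $\cN$ be holonomic outside an analytic subset $Z\subset X$. The sections killed by a power of the ideal of $Z$ form a coherent submodule, and the quotient is holonomic \cite[\S3]{K3}.
\item[(D4)] (Riquier--Janet \cite{Ja}; see also \cite{K1}.) At each point of a dense open set, a given linear analytic system has the following properties. It has an analytic solution germ for each analytic right hand side satisfying the compatibility conditions. Unless its module is $\cA$-coherent near the point, the germs of homogeneous solutions depend on at least one arbitrary convergent power series, and so form a space of uncountable dimension.
\end{enumerate}

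All our modules are subquotients of sheaves of operators between vector bundles. By Cartan's Theorem A, they have resolutions by finitely generated free modules over any compact subset of $M$. Such a resolution is a complex of differential operators. We write $C^{-\infty}$ for distributions.

\begin{lemma}\label{ell}
Let $\cN$ be an elliptic right module. Near a compact set, each section $u$ of $\cN$ satisfies $uL=0$ for some scalar elliptic operator $L$. Moreover
$$\cN\Lt\cA\simeq\cN\Lt C^\infty\simeq\cN\Lt C^{-\infty}.$$
\end{lemma}

\begin{proof}
The symbols of the operators killing $u$ have no common nonzero real zero. By Theorem A and compactness, finitely many of these operators, say $A_i$ of order $m_i$, already have this property over the compact set. Take $L=\sum A_iA_i^*\Delta^{N-m_i}$ with $\Delta$ the positive Laplacian and $N=\max m_i$.

Locally there is therefore an exact sequence $0\to\cN'\to\bigoplus\cD/L_i\cD\to\cN\to0$, with $\cN'$ elliptic. Let $\mathcal F$ be $C^\infty/\cA$ or $C^{-\infty}/\cA$. Each $L_i$ is bijective on $\mathcal F$, by local solvability and analytic hypoellipticity. Hence $\mathrm{Tor}_0(\cN,\mathcal F)=0$ and $\mathrm{Tor}_{i+1}(\cN,\mathcal F)=\mathrm{Tor}_i(\cN',\mathcal F)$. By induction on $i$, all these sheaves vanish for all elliptic modules.
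\end{proof}

\begin{lemma}\label{dich}
Either (FK) and (HC) both hold, or the germs of $\cK$ form a space of uncountable dimension at each point of a dense open set. In particular (FK) implies (HC).
\end{lemma}

\begin{proof}
Let $Z\subset X$ be the set of points over which $\Char\cM$ has a nonzero covector. It is analytic by Remmert's proper mapping theorem. If $Z=X$, then $\cM$ is nowhere $\cA$-coherent and (D4) gives the second alternative. This alternative excludes (FK), since the germs at a point come from a sequence of balls.

If $Z\neq X$, then $\cM$ is a flat connection of finite rank outside $Z$, and $Z\cap M$ is nowhere dense in $M$. Solutions are analytic, so (FK) follows by restriction to a ball missing $Z$. By (D3), $\cM/\cT$ is holonomic for a suitable $\cT$, and (D1) gives (HC).
\end{proof}

\section{Closed range properties}

\begin{proposition}\label{closed}
Under (HC), the operator $P^*$ has closed range on $C^\infty(\Omega)$.
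\end{proposition}

\begin{proof}
If $\Omega=M$ is compact this is Hodge theory. Otherwise no open subset of $\Omega$ has a compact component. Near $\overline\Omega$, choose operators $A_1,\dots,A_l$ whose classes generate $\cT$. Then $\cM'=\cM/\cT$ is the module of $Q=(P^*,A_1,\dots,A_l)$.

We first reduce to $Q$. Suppose that $P^*v_\nu$ converges in $C^\infty(\Omega)$. Locally $hA_i=CP^*$, for an operator $C$ and a nonzero analytic function $h$. By the division theorem of \L ojasiewicz and Malgrange \cite{Ma3}, multiplication by $h$ on $C^\infty$ has closed range. It is injective, so it is a homeomorphism onto its range. Hence $A_iv_\nu$ converges, and so does $Qv_\nu$. It thus suffices to show that $Q$ has closed range.

Extend $Q$ to a resolution $Q,Q_1,\dots$ of $\cM'$, and put $\Sol=R\sHom_\cD(\cM',C^\infty)$. For $O\subset\Omega$ open, $H^1(O,\Sol)$ is $\ker Q_1/\operatorname{im}Q$, computed on smooth sections over $O$. The modules $\cN^j=\sExt^j_\cD(\cM',\cD)$ are elliptic and $\cN^0=0$, by (D1). Truncating $R\sHom_\cD(\cM',\cD)$ and tensoring with $C^\infty$ gives an exact sequence
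\begin{equation}\label{les}
H^0(O,\cN^1\Lt C^\infty)\longrightarrow H^1(O,\Sol)\longrightarrow H^1(O,\cG),
\end{equation}
where $\cG=\tau^{\geq2}R\sHom_\cD(\cM',\cD)\Lt C^\infty$. By (HC), Lemma \ref{ell} and (D2), $\cG$ is $\R$-constructible.

The first term of \eqref{les} vanishes. Indeed, take generators $u_i$ of $\cN^1$ near $\overline\Omega$, and a presentation whose relations include $u_iL_i=0$, with $L_i$ elliptic. The first term is the cokernel of the presentation matrix acting on smooth functions over $O$. Each $L_i$ is onto on $C^\infty(O)$, because it is analytic and elliptic and $O$ has no compact component \cite[Chapter III]{Ma1}. So $H^1(O,\Sol)$ injects into $H^1(O,\cG)$.

Exhaust $\Omega$ by subanalytic open sets $\Omega_k\Subset\Omega$. All the groups $H^p(\Omega_k,\cG)$ are finite dimensional. This has two consequences. First, the range of $Q$ on $\Omega_k$ has finite codimension in the Fr\'echet space $\ker Q_1$, so it is closed. Second, $H^1(\Omega,\cG)=\varprojlim H^1(\Omega_k,\cG)$ by the Mittag-Leffler theorem \cite[Proposition 2.7.1]{KS}.

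Now let $w=\lim Qv_\nu$ in $C^\infty(\Omega)$. Its class vanishes in each $H^1(\Omega_k,\Sol)$, hence in $H^1(\Omega,\cG)$, hence in $H^1(\Omega,\Sol)$. So $w$ lies in the range of $Q$.
\end{proof}

\section{Regularity and compactly supported solutions}\label{secreg}

\begin{lemma}\label{reg}
If $f\in C_c^\infty(\Omega)$ lies in $PC_c^{-\infty}(\Omega)$, then it lies in $PC_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
Consider the operators from scalars to $F$, modulo those of the form $PC$. They form an elliptic right module. Resolve it near $\overline\Omega$ by a complex of operators ending with $P$. By Lemma \ref{ell}, the inclusion of the complex of smooth sections into that of distributional sections is a quasi-isomorphism of sheaves. These sheaves are soft and $M$ is finite dimensional, so the inclusion is also a quasi-isomorphism on sections with compact support in $\Omega$. In the last degree this says that
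$C_c^\infty(\Omega)/PC_c^\infty(\Omega)\to C_c^{-\infty}(\Omega)/PC_c^{-\infty}(\Omega)$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
By Proposition \ref{closed} and the closed range theorem for Fr\'echet spaces, $PC_c^{-\infty}(\Omega)$ is the annihilator of $\cK(\Omega)$. Lemma \ref{reg} then gives (CS). The condition (HC) follows from (FK) by Lemma \ref{dich}, from $n\leq2$ by (D1) with $\cT=0$, and from (CR) by Lemma \ref{CR} below.
\end{proof}

\section{Constant coefficients}\label{secconst}

Let $\cP=\C[\zeta_1,\dots,\zeta_n]$ act by $\zeta_i=\partial_i$. Choose a free resolution
$$\cdots\xrightarrow{B_3}\cP^{r_2}\xrightarrow{B_2=B}\cP^{r_1}\xrightarrow{B_1=P}\cP^{r_0}$$
of $\coker P$, and put $N^j=\Ext^j_\cP(\coker P,\cP)$. Thus $N^j$ consists of the rows $\theta$ with $\theta B_{j+1}=0$, modulo the rows $\theta'B_j$. The elliptic polynomial $p=\det(PP^*)$ kills $\coker P$, and so kills every $N^j$. A prime ideal in the support of $N^j$ has height at least $j$.

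\begin{lemma}\label{CR}
(CR) holds if and only if $N^j$ has finite support for all $j\geq2$. In that case (HC) holds.
\end{lemma}

\begin{proof}
(CR) says that $\coker B=\operatorname{im}P$ is locally free outside a finite set. Over a regular local ring, a finitely generated module is free exactly when its higher Ext with values in the ring vanish. Since $\Ext^{j-1}(\operatorname{im}P,\cP)=N^j$ for $j\geq2$, the first assertion follows.

The sheaf $\cD$ is flat over $\cP$. Up to the automorphism $a(\zeta)\mapsto\bar a(-\zeta)$ of $\cP$, we therefore have $\sExt^j_\cD(\cM,\cD)=N^j\otimes_\cP\cD$. If $N^j$ has finite support, this module is $\cA$-coherent, hence holonomic.
\end{proof}

In Theorem \ref{const} we now have (iii)$\Rightarrow$(i)$\Rightarrow$(ii). For the remaining implication we use the following results of Ehrenpreis, Malgrange and Palamodov, valid for a convex open set $O$ (see \cite{Eh,Ma2,Pa} and \cite[Chapter 8]{Bj}).

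\begin{enumerate}
\item[(F1)] $C^\infty(O)$ is an injective $\cP$-module.
\item[(F2)] For any system, the smooth solutions on $\R^n$ are dense in those on $O$.
\item[(F3)] Let $\fp$ be a prime ideal with variety $\Gamma$, and let $\cS(O)$ be the space of smooth functions on $O$ killed by $\fp$. Each $u\in\cS(O)$ can be written $u(x)=\int_\Gamma e^{\zeta\cdot x}d\mu(\zeta)$, where $\int(1+|\zeta|)^N\sup_K|e^{\zeta\cdot x}|\,d|\mu|<\infty$ for all $N$ and all compact $K\subset O$.
\end{enumerate}

\subsection{Solutions which do not split}

Given sets $O_1,\dots,O_j$, write $O_0=\bigcap_lO_l$ and $O_{\hat\imath}=\bigcap_{l\neq i}O_l$.

\begin{proposition}\label{split}
Let $\fp$ be a prime ideal containing $p$, with $\dim\Gamma=k\geq1$, and let $2\leq j\leq n-k$. There are bounded convex open sets $O_i\Subset O_i'$ $(1\leq i\leq j)$ containing $0$, and $u\in\cS(O_0')$, such that $u|_{O_0}$ is not a sum $\sum u_i$ with $u_i\in\cS(O_{\hat\imath})$.
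\end{proposition}

\begin{proof}
\emph{Coordinates.} Let $\Gamma_\infty$ be the zero set of the top degree parts of the elements of $\fp$. It is a cone of dimension $k$ with no nonzero real point. It contains every limit of points of $\lambda^{-1}\Gamma$ as $\lambda\to\infty$. Choose $\zeta^\nu\in\Gamma$ and integers $\lambda_\nu\to\infty$ with $\zeta^\nu/\lambda_\nu\to\zeta^0\neq0$. Then $\omega=\Re\zeta^0\neq0$.

There is a real subspace $\Theta\ni\omega$ of dimension $n-k$ with $\Theta_\C\cap\Gamma_\infty=\{0\}$. To find it, start from $\R\omega$. As long as $\dim\Theta<n-k$, the set $\Gamma_\infty+\Theta_\C$ has dimension less than $n$, and we add to $\Theta$ a real vector outside it.

Take linear coordinates $x=(t,y)\in\R^{n-k}\times\R^k$, with dual variables $(\tau,\eta)$, such that $\Theta=\{\eta=0\}$ and $\omega=(1,\dots,1;0)$. Then $\eta^0$ is purely imaginary, the fibre $\Gamma_\infty\cap\{\eta=\eta^0\}$ is finite, and $|\zeta|\leq C(1+|\eta|)$ on $\Gamma$.

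\emph{A peak function.} Let $q$ be a polynomial equal to $1$ at $\zeta^0$ and to $0$ at the other points of that fibre. Fix an integer $d>\deg q$. For $z=(\tau,\eta)$ and $\rho>0$ put
$$\Phi(z)=q(z)\prod_{l=1}^k\left(\frac{\sinh\rho(\eta_l-\eta_l^0)}{\rho(\eta_l-\eta^0_l)}\right)^{d},\qquad R=\rho d.$$
With $e_i$ the basis vectors of $\R^{n-k}$, let $K_i=[0,e_i]\times[-R,R]^k$. Its support function is $h_i(\tau,\eta)=\max(\tau_i,0)+R\sum|\eta_l|$. We claim that for a suitable $\rho$ and all large $\lambda$,
\begin{equation}\label{peak}
|\Phi(z)|\leq\tfrac12e^{h_i(\Re z)}\qquad(z\in\lambda^{-1}\Gamma,\ 1\leq i\leq j).
\end{equation}
Put $\delta=\max|\eta_l-\eta_l^0|$. Since $|\sinh s/s|\leq e^{|\Re s|}\min(1,|s|^{-1})$, we have
$$|\Phi(z)|e^{-h_i(\Re z)}\leq|q(z)|\,e^{-\max(\Re\tau_i,0)}\min(1,(\rho\delta)^{-d}).$$
On the fibre, $|q|e^{-\max(\Re\tau_i,0)}$ takes only the values $e^{-1}$ and $0$. By compactness there is $\gamma>0$, independent of $\rho$, such that \eqref{peak} holds when $\delta\leq\gamma$ and $\lambda$ is large. When $\delta\geq\gamma$ we have $|q(z)|\leq C'\delta^d$ on $\lambda^{-1}\Gamma$, uniformly in $\lambda\geq1$. It remains to take $\rho^d\geq2C'$.

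For an integer $\lambda\geq1$ there is a distribution $T_\lambda$, supported in $\{0\}\times[-R,R]^k$, with $T_\lambda(e^{\zeta\cdot x})=\Phi(\zeta/\lambda)^\lambda$. Indeed $\sinh s/s=\frac12\int_{-1}^1e^{s\sigma}d\sigma$, so $T_\lambda$ is a differential operator applied to a convolution of measures, with $d\lambda$ factors carried by $[-\rho/\lambda,\rho/\lambda]$ in each variable $y_l$. By \eqref{peak} and (F3),
\begin{equation}\label{decay}
T_\lambda u=O(2^{-\lambda})\quad\text{if $u\in\cS(O)$ and $O\supset K_i$ is convex and open.}
\end{equation}

\emph{The sets.} Fix $\epsilon>0$ with $2n\epsilon<\log2$. Let $O_i$ and $O_i'$ be the open $\epsilon$ and $2\epsilon$ neighbourhoods, in the sup norm, of the convex hull of $\bigcup_{l\neq i}K_l$. Then $K_i\subset O_{\hat\imath}$ and $\supp T_\lambda\subset O_0$. On $O'_0$ all $|t_l|$ are less than $2\epsilon$, so $\omega\cdot x\leq2n\epsilon$.

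Suppose that every $u\in\cS(O_0')$ splits. By \eqref{decay}, the forms $2^\lambda T_\lambda$ are pointwise bounded on the Fr\'echet space $\cS(O_0')$. By the Banach--Steinhaus theorem, $2^\lambda|T_\lambda u|\leq C\|u\|_{C^N(O_0')}$ for some $C$ and $N$. Take $u=e^{\zeta^\nu\cdot x}$ and $\lambda=\lambda_\nu$. Since $\Phi(\zeta^0)=1$, we get $2^\lambda\leq e^{(2n\epsilon+o(1))\lambda}$, a contradiction.
\end{proof}

\subsection{End of the proof of Theorem \ref{const}}\label{secend}

Assume that (CR) fails. Let $j\geq2$ be the least index for which $N^j$ has infinite support. Let $\fp$ be a minimal prime of $N^j$ of dimension $k\geq1$; then $p\in\fp$ and $j\leq n-k$. Choose a row $\theta$ whose class in $N^j$ has annihilator $\fp$. Choose also $a\in\cP\smallsetminus\fp$ killing $N^2,\dots,N^{j-1}$. This is possible because these modules have finite support.

Consider the complex $G_q(O)=C^\infty(O)^{r_q}$ with differentials $B_q(\partial)$. For convex $O$, (F1) identifies its homology in degree $q$ with $\Hom(N^q,C^\infty(O))$. We draw three consequences.
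\begin{enumerate}
\item[(1)] On a convex set, $a$ maps cycles of degree $2,\dots,j-1$ to boundaries.
\item[(2)] On a convex set $O$, the operator $\theta$ kills the boundaries of degree $j$ and maps the cycles into $\cS(O)$. Moreover $a^{j-2}\theta$ maps the cycles \emph{onto} $\cS(O)$, since $1\mapsto a^{j-2}[\theta]$ embeds $\cP/\fp$ in $N^j$.
\item[(3)] A compactly supported cycle in $G_1(\R^n)$ is a boundary, since its class takes values in compactly supported functions killed by $p$.
\end{enumerate}

Take $O_i$, $O_i'$ and $u$ from Proposition \ref{split}, and put $L=\bigcup O_i$ and $L'=\bigcup O_i'$. Let $\chi\in C_c^\infty(L')$ equal $1$ near $\overline L$. Let $\Omega_1\Subset L'$ be a smooth open set containing $\supp\chi$. Let $\Omega_2$ be the complement of a smooth compact neighbourhood of $\overline L$ near which $\chi=1$. Then $\Omega=\Omega_1\cap\Omega_2$ is smooth, contains $\supp d\chi$, and $\overline\Omega\cap L=\emptyset$. We show that (WCS) fails on $\Omega$.

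\emph{The source.} Form the \v Cech double complex
$$C^i_q=\bigoplus_{|I|=i+1}G_q\Big(\bigcap_{l\in I}O'_l\Big),\qquad 0\leq i\leq j-1,$$
with total degree $q-i$ and total differential $\mathbf d=\delta+(-1)^iB_q$. A partition of unity contracts its rows, so $G_\bullet(L')$ is quasi-isomorphic to the total complex. A cycle $w\in G_j(O_0')=C^{j-1}_j$ is a total cycle of degree $1$. The usual staircase argument, with this partition of unity, produces $V\in G_1(L')$ with $PV=0$ and $w-V\in\operatorname{im}\mathbf d$. It depends linearly and continuously on $w$. Put
$$f=P(\chi V)=[P,\chi]V\in C_c^\infty(\Omega).$$

This source is orthogonal to $\cK(\Omega)$. Suppose first that $w$ extends to a cycle on $\R^n$. Placing the extension on $O'_{\hat1}$ shows that $w\in\operatorname{im}\mathbf d$; here we use $j\geq2$. Then $V=BW$ on $L'$ for some $W$, and $f=P([\chi,B]W)\in PC_c^\infty(\Omega)$. The general case follows by (F2) and continuity.

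\emph{The contradiction.} By (2), choose $w$ with $a^{j-2}\theta w=u$. Suppose that $f=PU$ with $U$ smooth and supported in $\overline\Omega$. By (3), $\chi V-U$ is a boundary on $\R^n$. So $V$ is a boundary on $L$. In the double complex of the cover $(O_i)$ we therefore have $w=\mathbf dY$, where $Y=(Y^0,\dots,Y^{j-1})$ and $Y^i\in C^i_{i+2}$.

Suppose that $Y^0=\dots=Y^{i-1}=0$, with $i\leq j-2$. The component of $w$ in $C^i_{i+1}$ is zero, so $Y^i$ consists of cycles of degree $i+2$ on convex sets. If $i+2<j$, then (1) gives $aY^i=(-1)^iB_{i+3}Z$ with $Z\in C^i_{i+3}$. Replacing $Y$ by $aY-\mathbf dZ$ removes $Y^i$ and multiplies $w$ by $a$. After $j-2$ steps,
$$a^{j-2}w=\delta Y^{j-2}\pm B_{j+1}Y^{j-1}\quad\text{on }O_0,\qquad B_jY^{j-2}=0.$$
The components of $Y^{j-2}$ are defined on the sets $O_{\hat\imath}$. Applying $\theta$, we find that $u$ is a sum of elements of the spaces $\cS(O_{\hat\imath})$. This contradicts Proposition \ref{split}. \qed

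\section{Finite dimensional kernel}

We prove Theorem \ref{anal}. We know that (FK)$\Rightarrow$(HC)$\Rightarrow$(i)$\Rightarrow$(ii), so we assume (ii) and prove (FK). Write $Q=P^*$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product.

By semicontinuity, $\Char\cM$ has codimension at least two over some open set. There $\sExt^1_\cD(\cM,\cD)=0$ by (D1). Let $Q_1$ generate the compatibility conditions of $Q$ locally. The vanishing says that every column $T$ of operators with $Q_1T=0$ has the form $QT'$. Taking adjoints, $P$ generates the compatibility conditions of $Q_1^*$. By (D4), at each point $x_0$ of a nonempty open set, every analytic germ in $\ker P$ has the form $Q_1^*W$.

Fix such a point, and let $D_r$ be the coordinate balls centred at $x_0=0$. By G\aa rding's inequality, the Dirichlet problem for $PQ$ is uniquely solvable on a small ball $D_{2r_0}$. Let $G$ be its Green operator, which is symmetric. The next lemma adapts Ehrenpreis' proof of Hartogs' theorem \cite{Eh2}.

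\begin{lemma}\label{hart}
There is $r_1\in(0,r_0)$ with the following property. If $g$ is smooth, $\supp g\subset\overline{D_r}$ with $r<r_1$, and $Q_1g=0$, then $GPg=0$ outside $\overline{D_r}$.
\end{lemma}

\begin{proof}
Let $H$ be the Fr\'echet space of solutions of $PQh=0$ on $D_{r_0}$. For $h\in H$ the section $Qh$ is analytic and lies in $\ker P$, so $Qh=Q_1^*W$ on some $D_{1/k}$. For each $k$, the smooth pairs $(h,W)$ satisfying this form a Fr\'echet space, and their projections cover $H$. By the theorems of Baire and Banach, one projection is onto. Let $r_1$ be the corresponding radius.

For $\varphi\in C_c^\infty(D_{2r_0}\smallsetminus\overline{D_{r_0}})$, the section $h=G\varphi$ restricts to an element of $H$. Hence
$$\langle GPg,\varphi\rangle=\langle g,Qh\rangle=\langle Q_1g,W\rangle=0.$$
So $GPg$ vanishes outside $\overline{D_{r_0}}$. It is analytic on $D_{2r_0}\smallsetminus\overline{D_r}$, which is connected because $n\geq2$.
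\end{proof}

Fix $\rho<r_1/5$ and let $S=\{3\rho<|x|<4\rho\}$. For a unit vector $e$, let $\Omega_e$ be the union of $S$ with the $\rho/10$ neighbourhood of the segment $[-\frac72\rho e,\frac52\rho e]$, which we call the finger. We smooth the junction. Let $\chi$ equal $0$ near $\overline{D_{3\rho}}$ and $1$ near $\{|x|\geq4\rho\}$.

Let $v\in\cK(\Omega_e)$, and extend $\chi v$ by zero to $D_{4\rho}$. Then $g=Q(\chi v)=[Q,\chi]v$ has compact support in $S$, and $Q_1g=0$. The section $\chi v-GPg$ is killed by $PQ$ on $D_{4\rho}$. By Lemma \ref{hart} it equals $v$ near the outer sphere. By analyticity it equals $v$ on all of $\Omega_e$.

Now take $\varphi\in C_c^\infty(T_e)$, where $T_e=\Omega_e\cap D_{3\rho}\cap\{x\cdot e>\rho/2\}$. We obtain $\langle\varphi,v\rangle=-\langle QG\varphi,[Q,\chi]v\rangle$. In other words,
$$f=\varphi+[Q,\chi]^*QG\varphi$$
is orthogonal to $\cK(\Omega_e)$. Its second term is supported in $S$. By (ii), $f=PU$ with $U$ smooth and supported in $\overline{\Omega_e}$.

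Let $\kappa$ be smooth near $\overline{\Omega_e}$. We take it equal to $0$ on the shell and on the part $x\cdot e\leq0$ of the finger, and to $1$ on the part $x\cdot e\geq\rho/4$ of the finger. For $v\in\cK(D_{5\rho})$, interior elliptic estimates give
$$|\langle\varphi,v\rangle|=|\langle f,\kappa v\rangle|=|\langle U,[Q,\kappa]v\rangle|\leq C_\varphi\|v\|_{L^2(D_\rho)},$$
because $d\kappa$ vanishes on $\overline{\Omega_e}\smallsetminus D_{\rho/2}$.

The sets $T_e$ and $D_\rho$ cover $D_{2\rho}$. So the unit ball of $\cK(D_{5\rho})$, for the norm of $L^2(D_\rho)$, is bounded in $C^{-\infty}(D_{2\rho})$. By ellipticity it is bounded in $C^\infty(D_{2\rho})$, hence precompact in $L^2(D_\rho)$. Therefore $\cK(D_{5\rho})$ is finite dimensional for all small $\rho$. The germs of $\cK$ at $x_0$ thus form a space of at most countable dimension. Since $x_0$ ranges over an open set, Lemma \ref{dich} gives (FK). \qed

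\section{Smooth coefficients}

We prove the three parts of Theorem \ref{smooth}.

\subsection{Removing the kernel restriction}

We use the notation of \cite{De}: $\phi=x^2$ and $\psi=x^{2(a-n/2)}e^{-s/x}$, where $x$ defines $\partial\Omega$ and $s>0$. (API) is the inequality $\|u\|_{L^2_\psi}\leq C\|\phi^mP^*u\|_{L^2_\psi}$ for $u\in C_c^\infty(\Omega)$ supported near $\partial\Omega$. Let $\mathcal L=\psi^{-2}P\psi^2\phi^{2m}P^*$, and let $\cK_0\subset\cK(\Omega)$ be the kernel of $P^*$ in $\mathring H^m_{\phi,\psi}$.

If $f\in C_c^\infty(\Omega)$ is orthogonal to $\cK(\Omega)$, then $\psi^{-2}f$ is $L^2_\psi$-orthogonal to $\cK_0$. By \cite[Theorem 3.8]{De}, which uses only (API), there is $u\in\mathring H^{2m}_{\phi,\psi}$ with $\mathcal Lu-\psi^{-2}f\in\cK_0$. Compactly supported sections are dense in $\mathring H^m_{\phi,\psi}$ by definition. Hence, for $v\in\cK_0$,
$$\langle\mathcal Lu,v\rangle_{L^2_\psi}=\langle\phi^mP^*u,\phi^mP^*v\rangle_{L^2_\psi}=0,$$
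with no boundary term. So $\mathcal Lu=\psi^{-2}f$. By \cite[Corollary 4.3]{De}, $U=\psi^2\phi^{2m}P^*u$ extends smoothly by zero. This proves (a).

\subsection{Conditions at the boundary only}

Let $\mathcal C=C_c^\infty(\Omega)/PC_c^\infty(\Omega)$. Write $C^\infty_K$ for the smooth sections supported in $K$.

Under the hypothesis of (b), there is a compact $K_0\subset\Omega$ such that each point of $\Omega\smallsetminus K_0$ lies in a ball $D\Subset\Omega$ for which $C_c^\infty(D)$ has finite dimensional image in $\mathcal C$. In the analytic case this follows from Theorem \ref{suff}. In the complex elliptic case it follows from \cite[Theorem 1.2]{IMOT}: on a ball, $P$ has a right inverse up to finite rank, which preserves every Sobolev space of sections supported in $\overline D$. By a partition of unity, $C^\infty_K$ has finite dimensional image in $\mathcal C$ for each compact $K\subset\Omega\smallsetminus K_0$.

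The same holds for every compact $K\subset\Omega$. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $K_0$, and a smooth $\Omega'\Subset\Omega$ containing $\supp\chi$. The Dirichlet problem for $PP^*$ on $\Omega'$ is Fredholm. So for $f$ in a finite codimensional subspace of $C_K^\infty$ we can solve $PU=f$ smoothly on $\Omega'$. Then $f-P(\chi U)$ is supported in a fixed compact subset of $\Omega\smallsetminus K_0$.

Thus $Y=C^\infty_K\cap PC_c^\infty(\Omega)$ has a finite dimensional complement $N$ in $C_K^\infty$. Exhaust $\Omega$ by compact sets $K_l$, and let $H_l=\{U\in C^\infty_{K_l}:PU\in C^\infty_K\}$. By the theorems of Baire and Banach, one of the maps $H_l\oplus N\to C^\infty_K$ is onto and open. So $Y$ is closed. Every linear form on $\mathcal C$ is therefore a distribution killed by $P^*$, and comes from $\cK(\Omega)$. A source orthogonal to $\cK(\Omega)$ has zero class in $\mathcal C$, which proves (b).

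\subsection{A counterexample}

The ``if'' part of (c) follows from (b). Suppose now that $P_0$ is not complex elliptic. Then $P_0^*(e^{\zeta\cdot x}v_0)=0$ for some complex $\zeta\neq0$ and some vector $v_0\neq0$. By ellipticity $\omega=\Re\zeta\neq0$. Choose balls $D,D'\Subset\Omega$ and a constant $c$ with $\sup_D\omega\cdot x<c<\inf_{D'}\omega\cdot x$.

We kill the kernel by a count of jets, in the spirit of Gromov \cite[2.3.8]{Gr}. Let $s>r$ be the ranks of $E$ and $F$, and put $d_k=\binom{n+k}n$. Consider pairs formed by a $(k+m)$-jet $v$ with $v(0)\neq0$ and a $k$-jet $A$ of $s\times r$ matrices, such that $(P_0^*+A)v$ vanishes to order $k$. For fixed $v$ this imposes $sd_k$ independent affine conditions on $A$. So the pairs form a variety of dimension $rd_{k+m}+rsd_k-sd_k$, which is less than $rsd_k$ for large $k$. The jets $A$ that occur then lie in a proper algebraic set $\Sigma$.

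Let $A$ be a polynomial matrix times a bump function which is supported in $\overline D$ and is positive and analytic in $D$. Choose the polynomial so that the $k$-jet of $A$ at the centre of $D$ is not in $\Sigma$. The same is then true at nearby points. Put $P=P_0+A^*$. Any $v\in\cK(\Omega)$ vanishes near the centre of $D$, hence on $D$ by analyticity. Then $P_0^*v=0$ on $\Omega$, so $v=0$. Thus $\cK(\Omega)=\{0\}$.

Let $v_\lambda=e^{\lambda(\zeta\cdot x-c)}v_0$. If (WCS) held, each $f\in C_c^\infty(D')$ would equal some $PU$, and
$$\langle f,v_\lambda\rangle=\langle U,Av_\lambda\rangle\longrightarrow0\qquad(\lambda\to+\infty).$$
The $v_\lambda$ would be bounded in $C^{-\infty}(D')$. Since $P_0^*v_\lambda=0$, they would be locally uniformly bounded in $D'$. But they grow exponentially there. \qed

\section{The gluing}\label{secglue}

Let $\Omega=\Omega_1\cap\Omega_2$ be relatively compact. Let $V$ and $W$ be smooth elements of $\ker P$ on the open sets $\Omega_1$ and $\Omega_2$. Let $\chi$ be smooth, equal to $1$ near $\overline{\Omega_1\smallsetminus\Omega}$ and to $0$ near $\overline{\Omega_2\smallsetminus\Omega}$, with $\supp d\chi\cap\overline\Omega\subset\Omega$. Put $T=\chi V+(1-\chi)W$, so that $PT\in C_c^\infty(\Omega)$.

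We say that the \emph{fluxes agree} if $PT$ is orthogonal to $\cK(\Omega)$. This makes sense with no boundary regularity. Under (KRC), Green's formula turns it into the flux condition of \cite{De}.

\begin{theorem}
Assume (HC), or the hypothesis of Theorem \ref{smooth}(b). There is $U\in C^\infty_c(\Omega)$ with $P(T+U)=0$ if and only if the fluxes agree. If $\partial\Omega$ is smooth and (API) holds, agreement of the fluxes gives such a smooth $U$ with support in $\overline\Omega$.
\end{theorem}

\begin{proof}
Apply (CS) or (WCS) to $f=-PT$. The converse is an integration by parts.
\end{proof}

\begin{remark}
For constant coefficients, (CR) is necessary for gluing too. If it fails, section \ref{secend} gives smooth sets $\Omega_1,\Omega_2$ and a solution $V$ whose fluxes agree with those of $W=0$. No smooth correction supported in $\overline\Omega$ glues them.
\end{remark}

\section{Applications}

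\subsection{Invariant operators}

We prove Corollary \ref{rot}. For $j\geq2$ the support of $N^j$ has codimension at least two, so it is finite if $n\leq2$. If $n\geq3$, it is an algebraic set invariant under $SO(n)$, hence under $SO(n,\C)$. Every nonzero orbit of this group in $\C^n$ has dimension $n-1$. So the support is contained in $\{0\}$. In both cases Lemma \ref{CR} and Theorem \ref{const} apply.

\subsection{A kernel with an essential singularity}

On $\R^3=\C_z\times\R_t$ let
$$P^*v=(\partial_{\bar z}v,\ \partial_tv,\ z^2\partial_zv+v).$$
The symbol is injective on real covectors, but $P$ is not complex elliptic on the axis $z=0$. Every solution is locally a multiple of $e^{1/z}$ off the axis, so (FK) holds. By Theorem \ref{suff}, (CS) holds on every $\Omega$. On the ball $|z-1|^2+t^2<1$ the solution $e^{1/z}$ is unbounded, and (KRC) fails.

\subsection{A simple operator without gluing}

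On $\R^3$ let $PU=(\partial_1+i\partial_2)U_1+\partial_3U_2$. Its potential is the column $(\zeta_3,-\zeta_1-i\zeta_2)$, which vanishes on a complex line. So (CR) fails, and with it (WCS) on some smooth bounded set. By Theorem \ref{suff}, no analytic example exists on a surface.

\end{document}
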